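\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{observation}{Observation}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\suf}{\mathsf{suf}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\sort}{\mathrm{sort}}

\begin{document}

\title{In-Place Suffix Sorting Below the Sorting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suffix sorting is measured by its time, its workspace and its number of block transfers (I/Os). The known in-place algorithms may spend an I/O on every suffix. The I/O-efficient ones use linear workspace and pay the cost of sorting $n$ words, $O(\frac nB\log_{M/B}\frac nB)$ I/Os for cache size $M$ and block size $B$, even on binary strings. We show that the workspace is never needed, and that the sorting cost is not needed for small alphabets. For a read-only string over an integer alphabet of size $\sigma\le n^{O(1)}$, and $B\le\sqrt n$, we obtain the following deterministic results.
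\begin{enumerate}
\item The suffix array can be built with $O(1)$ words of workspace, $O(n\lceil\log_{M/B}\sigma\rceil)$ time and $O(\frac nB\lceil\log_{M/B}\sigma\rceil)$ I/Os. For $\sigma\le (M/B)^{O(1)}$ this is $O(n)$ time, $O(1)$ workspace and $O(n/B)$ I/Os, so a single algorithm is optimal in all three measures.
\item The same workspace and I/O bounds hold cache-obliviously if the cache is tall. For constant alphabets a tall cache is not required.
\item The same I/O bound holds for the LCP array, the suffix tree, the Burrows--Wheeler transform and the Lempel--Ziv factorization.
\end{enumerate}
The first result carries the in-place suffix sorting theorem of Li, Li and Huo to external memory, a setting they left open.
\end{abstract}

\section{Introduction}

The suffix array, due to Manber and Myers~\cite{MM93}, lists the suffixes of a string in sorted order. It is the usual first step towards suffix trees, compressed indexes, the Burrows--Wheeler transform (BWT) and the Lempel--Ziv (LZ77) factorization. It can be built in linear time over integer alphabets~\cite{FFM00,KA05,KSB06}, and later work has concentrated on the two other resources that limit the size of the input.

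The first is \emph{space}. Franceschini and Muthukrishnan~\cite{FM07} sorted suffixes in place in $O(n\log n)$ time. Nong~\cite{Nong13} reached linear time for constant alphabets, and Li, Li and Huo~\cite{LLH16} and Goto~\cite{Goto17} reached it for alphabets of linear size. The second is \emph{locality}. Farach-Colton, Ferragina and Muthukrishnan~\cite{FFM00} reduced suffix sorting in external memory to ordinary sorting, and the cost of sorting $n$ words has been the benchmark ever since. Li, Li and Huo end their paper by asking about the external memory setting. The natural goal there is one algorithm that is optimal in time, space and I/Os together. We give such an algorithm, and find that the right I/O bound is lower than the benchmark.

\subsection{Problem Setting}

\topic{Problem} Given a read-only string $T[0\ldots n-1]$ over $\{0,\ldots,\sigma-1\}$, where $2\le\sigma\le n^{O(1)}$, write its suffix array into an output array of $n$ words.

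\medskip
As in~\cite{LLH16}, a word has $w=\lceil\log n\rceil$ bits, so an entry of the output has no spare bit. Standard word operations take constant time, and logarithms are binary. The \emph{workspace} is all memory other than the input and the output. An algorithm is \emph{in-place} if its workspace is $O(1)$ words.

Memory is divided into blocks of $B$ words and is accessed through a cache of $M$ words with optimal replacement~\cite{AV88,FLPR12}. Moving one block is an \emph{I/O}. The cache only holds copies of memory, so it gives an in-place algorithm no extra storage. We write $\sort(N)=\frac NB\lceil\log_{M/B}\frac NB\rceil$. We consider two settings.
\begin{enumerate}
\item Cache-aware: the algorithm knows $M$ and $B$.
\item Cache-oblivious: it does not. The cache is called \emph{tall} if $M\ge B^2$.
\end{enumerate}
Throughout, $M/B$ is at least a sufficiently large constant and $B\le\sqrt n$. The latter holds whenever the cache is tall and smaller than the output.

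\subsection{Related Work and Our Contributions}

\subsubsection{Cache-Aware Suffix Sorting}

Table~\ref{tab} summarizes the bounds. The algorithms of~\cite{FFM00,KSB06} take $O(\sort(n))$ I/Os and $O(n)$ words. External versions of induced sorting~\cite{BFO16,NCHW15,KKPZ17} improve the constant factors. Scanning algorithms~\cite{FGM12} use very little disk space, but their cost is quadratic in $n$. To our knowledge, no earlier algorithm attains $O(\sort(n))$ I/Os in place. Nor does any attain $O(n/B)$ I/Os on binary strings for all cache sizes, whatever its workspace.

\begin{table}[t]
\centering\small
\caption{Suffix sorting for read-only strings. The last row assumes a tall cache.}\label{tab}
\medskip
\begin{tabular}{lllll}
\toprule
Alphabet size & Time & I/Os & Workspace (words) & Algorithms\\
\midrule
any & $O(n\log n)$ & $O(n\log n)$ & $O(1)$ & \cite{FM07}\\
$O(n)$ & $O(n)$ & $O(n)$ & $O(1)$ & \cite{LLH16}\\
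$n^{O(1)}$ & $O(n\log n)$ & $O(\sort(n))$ & $O(n)$ & \cite{FFM00,KSB06}\\
\midrule
$n^{O(1)}$ & $O(n\lceil\log_{M/B}\sigma\rceil)$ & $O(\frac nB\lceil\log_{M/B}\sigma\rceil)$ & $O(1)$ & This paper\\
$O(1)$ & $O(n)$ & $O(n/B)$ & $O(1)$ & This paper, oblivious\\
$n^{O(1)}$ & $O(n\log\sigma)$ & $O(\frac nB\lceil\log_{M/B}\sigma\rceil)$ & $O(1)$ & This paper, oblivious\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Main Theorem]\label{thm:main}
There is a deterministic in-place algorithm that computes the suffix array of a read-only string in $O(n\lceil\log_{M/B}\sigma\rceil)$ time and $O(\frac nB\lceil\log_{M/B}\sigma\rceil)$ I/Os. If I/Os are not a concern, it can be run in $O(n)$ time for every $\sigma\le n^{O(1)}$.
\end{theorem}

For $\sigma\le(M/B)^{O(1)}$ all three bounds are optimal, because the output has to be written. The last sentence of the theorem extends the main result of~\cite{LLH16} from linear to polynomial alphabets.

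For larger $\sigma$ the I/O bound is $\Theta(n/B+\sort(N))$ with $N=\Theta(n/\lceil\log_\sigma n\rceil)$, and it is tight relative to sorting. Indeed, write $N$ one-word keys in base $\sigma-1$ with a common number of digits, and concatenate them. One scan of the suffix array of this string gives the sorted order of the keys. So a better bound would find the sorted order of $N$ words in $o(\sort(N))$ I/Os. We do not claim an unconditional lower bound in this range.

There is no conflict with the lower bound for permuting $n$ indivisible items~\cite{AV88}. Our algorithm packs characters into words, and it creates most entries of the output by subtraction.

\subsubsection{Cache-Oblivious Suffix Sorting}

K\"arkk\"ainen, Sanders and Burkhardt~\cite{KSB06} obtain $O(\sort(n))$ I/Os with a tall cache and linear workspace. We improve both bounds.

\begin{theorem}\label{thm:obl}
There is a deterministic in-place cache-oblivious suffix sorting algorithm that takes $O(n\log\sigma)$ time, and $O(\frac nB\lceil\log_{M/B}\sigma\rceil)$ I/Os on every tall cache. For constant $\sigma$ there is one that takes $O(n)$ time and $O(n/B)$ I/Os whether or not the cache is tall.
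\end{theorem}

\subsubsection{Related Structures}

Suffix trees, LCP arrays and the LZ77 factorization can also be computed in $O(\sort(n))$ I/Os~\cite{FFM00,BFO16,KKP14}. Kempa~\cite{Kempa19} goes below this bound for the BWT and related structures when the string is highly repetitive. On the word RAM, compact indexes can be built in sublinear time~\cite{KK19,KK23,KK26}, by algorithms that rely on random access. The next theorem holds for all strings.

\begin{theorem}\label{thm:more}
The LCP array, the suffix tree (without suffix links), the BWT and the LZ77 factorization can be computed deterministically in $O(\frac nB\lceil\log_{M/B}\sigma\rceil)$ I/Os and $O(n)$ words in the cache-aware setting. For the LCP array and the BWT, $O(n\log\sigma)$ bits of workspace suffice.
\end{theorem}

\subsection{Difficulties and Our Approach}

\subsubsection{Difficulties}

Recursive suffix sorting shortens the string but enlarges its alphabet, so the benefit of a small alphabet fades as the recursion proceeds. One can instead sort a regularly spaced sample of suffixes and derive the other residue classes from it. The classes must then be merged, which takes more than a constant number of passes when the cache has few blocks.

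Space is a separate difficulty. It is tempting to fill half of the output using the other half as workspace, then half of the rest, and so on. Each round scans the whole string, however, and there are too many rounds. In-place RAM algorithms recover missing information by looking up $T[\SA[r]]$, and each such lookup may cost an I/O.

\subsubsection{Our Approach}

We first build a \emph{generator}, which emits the suffix array in a few contiguous pieces using $O(n\log\sigma)$ bits. For small alphabets it samples $O(n/\log_\sigma n)$ suffixes by their content. Each other suffix is obtained from its successor in the string by a stable sort on one character. Suffixes with a long common prefix are produced together, so nothing has to be merged. The combinatorics here is that of Kempa and Kociumaka~\cite{KK19,KK23}: our sample is a variant of their synchronizing sets, and the keys for sorting it and the order of periodic suffixes follow their work. What we add is a sequential schedule whose cost is linear in the output.

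We then remove the workspace. We withhold some suffixes and use their cells. A withheld suffix is viewed as a point with three coordinates: its position, its rank, and the rank of its successor. The points are put back in phases, chosen so that the remaining points lie in a box whose three sides all shrink geometrically. A phase touches only the parts of the input and output that correspond to the box, so all phases together cost a constant number of scans. Room for each phase is gained by compressing a sorted sequence, an idea used for in-place radix sorting in~\cite{FMP07}.

\topic{Organization} Section~\ref{sec:pre} sets up a cost measure that covers all of our settings. Sections~\ref{sec:small} and~\ref{sec:large} give generators for small and large alphabets. Section~\ref{sec:inplace} removes the workspace, Section~\ref{sec:more} treats the related structures, and Section~\ref{sec:con} concludes.

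\section{Preliminaries}\label{sec:pre}

We assume that $n$ exceeds a suitable constant, that $\sigma$ is a power of two, and that $T[n-1]=0$ is the only $0$ in $T$. Outside $[0,n)$ we read $T$ as $0$. We write $T[i\ldots j)$ for $T[i\ldots j-1]$ and $\suf(i)$ for $T[i\ldots n-1]$. The \emph{rank} $\rho(i)$ is the number of suffixes smaller than $\suf(i)$, and the suffix array is defined by $\SA[\rho(i)]=i$. The length of the longest common prefix of $\suf(i)$ and $\suf(j)$ is $\lcp(i,j)$. The \emph{$k$-mer at $i$} is $T[i\ldots i+k)$. A $k$-mer containing $0$ occurs at no more than one position of $[0,n)$.

\begin{property}\label{prop:ind}
For $i,j<n-1$, we have $\rho(i)<\rho(j)$ if and only if $(T[i],\rho(i+1))$ is lexicographically smaller than $(T[j],\rho(j+1))$.
\end{property}

A string $X$ has \emph{period} $p$ if $X[x]=X[x+p]$ wherever both sides are defined. We use the theorem of Fine and Wilf in the following form.

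\begin{property}[\cite{FW65}]\label{prop:fw}
If two strings with periods $p$ and $p'$ have a common substring of length at least $p+p'$, then both have period $\gcd(p,p')$.
\end{property}

\topic{Lean programs} Let $\lambda=\lceil\log_\sigma n\rceil$. Our programs have $O(1)$ registers and $O(1)$ \emph{heads}, which are pointers into memory. A \emph{record} consists of $O(1)$ words. There are four kinds of operation.
\begin{itemize}
\item A \emph{step} operates on the registers and the words under the heads, and moves each head by at most one word. It costs $1$.
\item A \emph{jump} moves a head to any address. It costs $1$.
\item A \emph{character sort} stably sorts an array of $N$ records by a one-character key. It costs $N$.
\item A \emph{full sort} does the same for a key of $O(1)$ words. It costs $\lambda N$.
\end{itemize}
The program must supply $O(N)$ words of scratch space to each sort.

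\begin{definition}
A deterministic program is \emph{lean} if its total cost is $O(n)$ and it makes $O(n^{2/5})$ jumps and sorts.
\end{definition}

\begin{lemma}\label{lem:lean}
A lean program can be executed in either of the following ways with $O(1)$ additional words.
\begin{enumerate}[(a)]
\item For any integer $d\ge1$, in $O(n\lceil\frac{\log\sigma}d\rceil)$ time. This takes $O(\frac nB\lceil\frac{\log\sigma}d\rceil)$ I/Os on every cache with $M/B\ge c\,2^d$, where $c$ is a constant.
\item In $O(n\log\sigma)$ time, with $O(\frac nB\lceil\log_{M/B}\sigma\rceil)$ I/Os on every tall cache.
\end{enumerate}
\end{lemma}
\begin{proof}
Any $B$ consecutive steps touch $O(1)$ blocks. Hence the steps, together with an overhead of $O(1)$ I/Os per jump or sort, take $O(n/B+n^{2/5})=O(n/B)$ I/Os. It remains to implement the sorts.

(a) Since $\log\sigma=O(\log n)$, we may assume $2^d\le\sqrt n$. For $N<2^d$ we use binary radix sort. All such calls together take $O(n^{9/10}\log n)$ steps. For $N\ge2^d$ we use radix sort on $d$-bit digits, least significant first. During one counting pass only $O(2^d)$ output blocks are partly written at any moment. These and the counters stay in cache, so a pass takes $O(N)$ time and $O(1+N/B)$ I/Os. A character sort has $\lceil\frac{\log\sigma}d\rceil$ passes, and a full sort has $O(\lambda)$ times as many. The additive terms sum to $O(n^{2/5}\log n)=O(n/B)$.

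(b) Funnelsort~\cite{FLPR12} takes $O(N\log N)$ time and $O(N)$ words, and $O(1+\frac NB(1+\log_M N))$ I/Os on a tall cache. Appending indices to the keys makes it stable. We use it for full sorts, where $\log N=O(\lambda\log\sigma)$, and for character sorts with $N\le\sigma^2$.

For a longer character sort, we funnelsort each chunk of $\sigma^2$ consecutive records and then run one counting sort on the whole array. If $\sigma\le M/(cB)$, the counting sort takes $O(1+N/B)$ I/Os as in (a). Otherwise $\sigma=\Omega(B)$. A sorted chunk visits the counters in order and is written in at most $\sigma$ contiguous pieces. It therefore takes $O(\sigma+\sigma^2/B)=O(\sigma^2/B)$ I/Os, which is again $O(N/B)$ in total.
\end{proof}

The DC3 algorithm has $O(\log N)$ levels of geometrically decreasing size, each consisting of a constant number of sorts and scans. In our terms this gives the following.

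\begin{lemma}[\cite{KSB06}]\label{lem:dc3}
The suffixes of a string of $N=O(n)$ characters, each of $O(1)$ words, can be sorted at cost $O(\lambda N)$, using $O(N)$ words and $O(\log n)$ jumps and sorts.
\end{lemma}

\begin{definition}
A \emph{generator} is a lean program that emits each pair $(r,\SA[r])$ exactly once, in $O(n^{2/5})$ \emph{segments}. Within a segment the values of $r$ are consecutive, either increasing or decreasing. Emitted pairs do not count towards its space.
\end{definition}

\section{Generating the Suffix Array for Small Alphabets}\label{sec:small}

\subsection{Framework}

Let $\tau=\lfloor\frac1{40}\log_\sigma n\rfloor$ and $K=3\tau-1$. In this section we assume $\tau\ge3$, so $\lambda=\Theta(\tau)$. A \emph{bucket} is the set of positions with a given $K$-mer. It occupies an interval of $\SA$. The generator has four steps.
\begin{enumerate}
\item (Section~\ref{sec:choose}) Choose $O(n/\tau)$ sample positions.
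\item (Section~\ref{sec:sortsamples}) Sort the suffixes at these positions.
\item (Section~\ref{sec:nonper}) Emit the nonperiodic buckets.
\item (Section~\ref{sec:per}) Emit the periodic buckets.
\end{enumerate}

There are at most $n^{1/10}$ strings of length $4\tau$, and each fits in a word. We can afford to compute tables indexed by these strings with a jump for every access. To look up $O(n/\tau)$ records in such a table, we sort them by table index, scan them alongside the table, and sort them back. This costs $O(n)$.

As a first use, we scan $T$, list the $4\tau$-mers at all multiples of $\tau$, and sort the list. Each of them determines the $2\tau$-mers and $K$-mers at $\tau$ consecutive positions. From their multiplicities, with a correction for the end of $T$, we tabulate the number of occurrences of every $2\tau$-mer and $K$-mer. Prefix sums then give the first and last rank of every bucket.

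\subsection{Choose the samples}\label{sec:choose}

A $\tau$-mer is \emph{plain} if it has no period $p\le\tau/3$. Fix a total order $\prec$ on the plain $\tau$-mers. A position $i\in[0,n)$ is a \emph{sample} if at least one of the following holds.
\begin{enumerate}[(S1)]
\item The $2\tau$-mer at $i$ contains $0$.
\item Exactly one of the $\tau$-mers at $i$ and $i+1$ is plain, or exactly one of those at $i+\tau-1$ and $i+\tau$ is plain.
\item The $\tau$-mers at $i,\ldots,i+\tau$ are all plain, and the $\prec$-least of them occurs at $i$ or at $i+\tau$.
\end{enumerate}
These conditions depend only on the $2\tau$-mer at $i$, and $n-1$ is a sample. Let $\nxt(i)$ be the first sample at or after $i$. We call $i$ \emph{periodic} if $\nxt(i)\ge i+\tau$.

\begin{observation}\label{ob:level}
The $K$-mer at $i$ determines whether $i$ is periodic and, if it is not, the value of $\nxt(i)-i$.
\end{observation}

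\begin{lemma}\label{lem:per}
Let $i$ be periodic. Then its $K$-mer contains no $0$ and has shortest period $p\le\tau/3$. If $e(i)$ denotes the least $e\ge i+K$ with $T[e]\ne T[e-p]$, then $\nxt(i)=e(i)-2\tau+1$.
\end{lemma}
\begin{proof}
There is no sample in $[i,i+\tau)$. By (S1) the $K$-mer contains no $0$. By (S2) the $\tau$-mers at $i,\ldots,i+2\tau-1$ are all plain or all non-plain. Suppose they are plain, and let the $\prec$-least occur at $x$. One of $x$ and $x-\tau$ lies in $[i,i+\tau)$, and it satisfies (S3), a contradiction. So none is plain. By Property~\ref{prop:fw}, consecutive ones have the same shortest period, which is therefore a period of the $K$-mer.

Let $e=e(i)$; the final $0$ ensures $e\le n-1$. For $y\in[i,e-2\tau]$ the $2\tau$-mer at $y$ lies in $T[i\ldots e)$, so $y$ is not a sample. The $\tau$-mer at $e-\tau$ is not plain. The one at $e-\tau+1$ is plain, since otherwise Property~\ref{prop:fw} would give it period $p$, and then $T[e]=T[e-p]$. Thus $e-2\tau+1$ satisfies (S2).
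\end{proof}

\begin{lemma}\label{lem:samples}
A lean program using $O(n/\tau)$ words can find an order $\prec$ with $O(n/\tau)$ samples, and list the samples.
\end{lemma}
\begin{proof}
Condition (S1) gives at most $2\tau$ samples. If two non-plain $\tau$-mers start at distance at most $\tau/3$, Property~\ref{prop:fw} shows that all $\tau$-mers between them are non-plain. So plainness changes $O(n/\tau)$ times along $T$, which bounds the samples from (S2).

If the $\tau$-mers at $i,\ldots,i+\tau$ are plain, any two of them at distance at most $\tau/3$ are different. There are then at least $\tau/3$ distinct ones, and a uniformly random order satisfies (S3) at $i$ with probability at most $6/\tau$.

We fix the order from its least element upwards, each time choosing the $\tau$-mer that minimizes the conditional expectation of the number of positions satisfying (S3). This expectation never increases, so it ends at no more than $6n/\tau$. To compute it, we sum over the $2\tau$-mers $X$ all of whose $\tau$-mers are plain, weighted by their numbers of occurrences. If a $\tau$-mer of $X$ has already been chosen, the outcome for $X$ is known. Otherwise its probability is $a/b$, where $b$ is the number of distinct $\tau$-mers in $X$, and $a\in\{1,2\}$ is the number of distinct ones among its first and last. With exact arithmetic over the denominator $(\tau+1)!$, the whole search takes $\sigma^{4\tau}\log^{O(1)}n=O(n^{1/5})$ operations.

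Finally, a table lookup on the $4\tau$-mers at the multiples of $\tau$ gives the samples.
\end{proof}

For a sample $s$, let $s^-$ be the preceding sample, or $-1$ if there is none. In one more scan of $T$ we create the \emph{record of $s$}. It holds $s$, $s^-$, $T[s^-]$ and the packed string $T[s-\tau\ldots s+3\tau)$. The generator does not read $T$ again.

\subsection{Sort the samples}\label{sec:sortsamples}

For a periodic $i$, with $p$ and $e=e(i)$ as in Lemma~\ref{lem:per}, let $\ell(i)=e-i$. The \emph{type} of $i$ is \emph{falling} if $T[e]<T[e-p]$, and \emph{rising} otherwise.

\begin{lemma}\label{lem:order}
In a periodic bucket, the falling positions come first, in increasing order of $\ell$. The rising positions follow in decreasing order of $\ell$. Positions with equal $\ell$ are ordered by $\rho(\nxt(\cdot))$. If $i$ and $i'$ in the bucket differ in $\ell$ or in type, then $\lcp(i,i')=\min\{\ell(i),\ell(i')\}$.
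\end{lemma}
\begin{proof}
Both suffixes follow the periodic extension of their common $K$-mer. If $\ell(i)<\ell(i')$, then $\suf(i)$ leaves it first, and is the smaller suffix exactly when $i$ is falling. If $\ell(i)=\ell(i')$, the next samples lie at the same offset, inside the common prefix, so they decide the order. If in addition the types differ, the suffixes differ at offset $\ell(i)$ and the falling one is smaller.
\end{proof}

We give each sample $s$ a key with three components. The first is the $3\tau$-mer at $s$. The other two are $0$ unless $s+1$ is periodic. In that case the second is $\ell(s+1)$ if $s+1$ is falling and $2n-\ell(s+1)$ if it is rising, and the third is $T[e(s+1)]$. By Lemma~\ref{lem:per}, the key can be read from the records of $s$ and $\nxt(s+1)$, after a table lookup for the period.

\begin{lemma}\label{lem:sorted}
A lean program using $O(n/\tau)$ words can sort the sample records by rank.
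\end{lemma}
\begin{proof}
The first component of a key determines whether $s+1$ is periodic. So by Lemma~\ref{lem:order}, samples with different keys are ordered as their keys. Suppose that $s\ne s'$ have equal keys. By Observation~\ref{ob:level} and Lemma~\ref{lem:per}, the samples following them are at the same distance, and the two suffixes agree up to there. The key of $n-1$ is unique. Hence the samples are ordered as the suffixes of the sequence of keys. We apply Lemma~\ref{lem:dc3} to this sequence, and reorder the records with $O(1)$ full sorts.
\end{proof}

\subsection{Emit the nonperiodic buckets}\label{sec:nonper}

For $0\le j<\tau$, let $P_j$ be the list of positions $i$ with $\nxt(i)=i+j$, sorted by rank. We represent $i$ by the record of $\nxt(i)$, which contains both $T[i-1]$ and the $K$-mer at $i$. Lemma~\ref{lem:sorted} provides $P_0$. For $j=0,\ldots,\tau-1$ we do the following.
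\begin{enumerate}[(1)]
\item Scan $P_j$. Whenever the $K$-mer changes, look up the first rank of its bucket and start a new segment there. Emit the positions with consecutive ranks.
\item If $j<\tau-1$, delete the records with $s-j-1=s^-$, and apply a character sort with key $T[s-j-1]$ to the rest.
\end{enumerate}

\begin{lemma}\label{lem:nonper}
This procedure is lean, uses $O(n/\tau)$ words, and emits every nonperiodic bucket correctly as one segment.
\end{lemma}
\begin{proof}
By Property~\ref{prop:ind}, step (2) turns $P_j$ into $P_{j+1}$. By Observation~\ref{ob:level}, a nonperiodic bucket lies entirely in one list, where it is contiguous and sorted. No position belongs to two lists, so the scans and character sorts cost $O(\sum_j|P_j|)=O(n)$. There are fewer than $\tau$ sorts and $O(\sigma^K)$ jumps.
\end{proof}

\subsection{Emit the periodic buckets}\label{sec:per}

Call a sample $s$ \emph{long} if $s-s^->\tau$. The periodic positions with next sample $s$ are then $s^-+1,\ldots,s-\tau$. By Lemma~\ref{lem:per} and Property~\ref{prop:fw}, they share the value $e=s+2\tau-1$, the shortest period and the type. Let $V(s)=T[e-K\ldots e)$, which is the $K$-mer at $s-\tau$. From a copy of $P_0$, one full sort arranges the long samples into \emph{groups} of equal $V(s)$ and equal type, each in rank order. We store the location of every group in a table.

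Consider a periodic bucket with $K$-mer $U$ and shortest period $p$. For $0\le t<p$, let $V_t$ be the $K$-mer at offset $t$ in the periodic extension of $U$. We emit the falling positions as follows, starting at the first rank of the bucket.
\begin{enumerate}[(1)]
\item Concatenate copies of the falling groups of $V_0,\ldots,V_{p-1}$ in one array. Give a record $s$ from the group of $V_t$ the current position $s-\tau-t$.
\item Sweep the array from left to right. Delete a record if its current position is at most $s^-$. Otherwise emit that position and decrease it by $p$. Compact the array during the sweep, step back to its beginning, and repeat until it is empty.
\end{enumerate}
The rising positions are emitted in the same way, with each group reversed and with ranks decreasing from the last rank of the bucket.

\topic{Example} Let $\tau=3$ and $U=22222222$, so $p=1$. Suppose that $U$ occurs in two maximal runs of $2$'s, of lengths $10$ and $9$, each followed by $1$. Let $s$ and $s'$ be their long samples, with $\rho(s)<\rho(s')$. The sweeps emit $s-3,\,s'-3$, then $s-4,\,s'-4$, and then $s-5$.

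\begin{lemma}\label{lem:perb}
This procedure is lean, uses $O(n/\tau)$ words, and emits every periodic bucket correctly in at most two segments.
\end{lemma}
\begin{proof}
Let $i$ be periodic and $s=\nxt(i)$. Write $i=s-\tau-t-qp$ with $0\le t<p$ and $q\ge0$. If the $K$-mer at $i$ is $U$, then $T[i\ldots e(i))$ has period $p$, so $V(s)=V_t$. Conversely, if $V(s)=V_t$, then $T[i\ldots e(i))$ has period $p$ by Property~\ref{prop:fw}, so the $K$-mer at $i$ is $U$. Thus exactly the positions of the bucket are emitted. Position $i$ is emitted in sweep $q$ from the group of $V_t$, and $\ell(i)=K+qp+t$. So the order is the one given by Lemma~\ref{lem:order}.

The strings $V_0,\ldots,V_{p-1}$ are distinct because $p$ is the shortest period. Hence the array has $O(n/\tau)$ records. Each $V_t$ also has shortest period $p$, by Property~\ref{prop:fw}, so $V_t$ and $t$ determine $U$. A record is therefore copied at most $\tau/3$ times over all buckets, which gives $O(n)$ copies. Each visit to a record in a sweep emits a position or deletes a copy, so the sweeps take $O(n)$ steps. A bucket needs $O(\tau)$ jumps.
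\end{proof}

Lemmas~\ref{lem:samples}, \ref{lem:sorted}, \ref{lem:nonper} and~\ref{lem:perb} together give the result of this section.

\begin{lemma}\label{lem:small}
If $\tau\ge3$, there is a generator that uses $O(n/\tau)$ words.
\end{lemma}

\section{Generating the Suffix Array for Large Alphabets}\label{sec:large}

When $\tau$ is bounded by a constant, so is $\lambda$, and we can afford $O(1)$ full sorts of $O(n)$ records. We only need to reduce the space to a small fraction of $n$. For this we use difference covers~\cite{BK03} and blockwise suffix sorting~\cite{Kar07}.

\begin{lemma}\label{lem:gen}
For every constant $\varepsilon>0$ and every $\sigma\le n^{O(1)}$, there is a generator that uses $W$ words, where $W\le\varepsilon n$ and $W=O(n/\lambda)$.
\end{lemma}
\begin{proof}
If $\tau$ exceeds a suitable constant depending on $\varepsilon$, use Lemma~\ref{lem:small}. Otherwise $\lambda=O(1)$. Let $v=b^2$ for a constant integer $b$. Call a position \emph{marked} if its residue modulo $v$ is less than $b$ or divisible by $b$. Every residue is a multiple of $b$ minus a number in $[0,b)$. So for all $i,j$ there is a $k\in[0,v)$ such that $i+k$ and $j+k$ are both marked.

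We name the $v$-mers at marked positions by their lexicographic ranks. This takes $v$ rounds, each of which refines the names by one character using $O(1)$ sorts and scans. We list the names in each residue class in text order and concatenate the lists. The last name of each list is unique, since its $v$-mer contains $0$. Hence Lemma~\ref{lem:dc3}, applied to the concatenation, gives the relative ranks of the marked suffixes. We store them in text order. The space so far is $O(n/b)$ words, with a constant independent of $b$, and we choose $b$ to make it at most $\varepsilon n/2$.

A scan can now produce, for each $i$ in turn, a record with $i$, $T[i\ldots i+v)$ and the relative ranks of the marked positions in $[i,i+v)$. Two suffixes can be compared from their records, using the offset $k$ above. Within a residue class this comparison is lexicographic on the characters followed by the ranks. So an array of records can be put in suffix order by one full sort and $v-1$ two-way merges.

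Choose $g=\Theta(n)$ so that $2g$ records and their scratch space fit in $\varepsilon n/2$ words. To emit the next $g$ suffixes, produce all records in chunks of $g$ and ignore those not larger than the last one emitted. After each chunk, sort it together with the records retained so far and retain the $g$ smallest. Altogether this takes $O((n/g)^2)=O(1)$ sorts and scans, and the output is a single segment.
\end{proof}

\section{In-Place Suffix Sorting}\label{sec:inplace}

\subsection{Framework}

We now turn the generator of Lemma~\ref{lem:gen} into a lean program that writes only to its registers and the output array. We may assume $W\ge n/\log n$. Let $m_0$ be the least power of $32$ with $m_0\ge10W$. Then $m_0<320\varepsilon n$ and $\lambda m_0=O(n)$. We withhold the positions
\[
Z_0=\{0,2,4,\ldots,2m_0-2\}.
\]
Note that the successor $i+1$ of a withheld position is never withheld. The algorithm has three steps.
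\begin{enumerate}
\item (Section~\ref{sec:plan}) Run the generator, and compute compressed plans for inserting $Z_0$.
\item (Section~\ref{sec:write}) Run the generator again, and write all positions outside $Z_0$ in suffix order.
\item (Section~\ref{sec:insert}) Insert the positions of $Z_0$ according to the plans.
\end{enumerate}

\subsection{Compute the plans}\label{sec:plan}

In this step the whole output array is available. We run the generator and keep the pairs with $\SA[r]<2m_0$, as well as the starting rank of each segment. After one sort we know the three \emph{coordinates}
\[
i,\qquad\rho(i),\qquad\rho(i+1)
\]
of every $i\in Z_0$. The \emph{spread} of a set in a coordinate is the largest value minus the smallest. To \emph{halve} a set in a coordinate, we sort it by that coordinate, cut it into two halves of equal size, and keep the half with the smaller spread. This at least halves that spread and increases no other.

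We obtain $Z_{j+1}$ from $Z_j$ by halving three times in the first coordinate and once in each of the other two. We stop at the first $Z_h$ with at most $m^*$ elements, for a large constant $m^*$. The elements of $Z_h$ and their ranks are kept in registers.

\begin{observation}\label{ob:box}
The set $Z_j$ has $m_j=m_0/32^j$ elements. Its spreads in the three coordinates are at most $2m_0/8^j$, $n/2^j$ and $n/2^j$. An element of $Z_0$ belongs to $Z_j$ if and only if it lies in the bounding box of $Z_j$.
\end{observation}

The bounding box is determined by at most six \emph{extreme elements} of $Z_j$. Let $L_j$ be the list $\SA$ with the elements of $Z_j$ deleted. For $j<h$, let $x_1<x_2<\cdots$ be the indices in $L_{j+1}$, counted from $0$, of the elements of $Z_j\setminus Z_{j+1}$. \emph{Plan $j$} has two parts.
\begin{enumerate}[(1)]
\item A header of $O(1)$ words. It contains $x_1$, the extreme elements of $Z_j$ and of $Z_{j+1}$, and the least and greatest values $q_{\min},q_{\max}$ of $\rho(i+1)$ over $Z_j$.
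\item The differences $x_2-x_1,\,x_3-x_2,\ldots$ With $k_j=\lceil\log(n/(2^jm_j))\rceil$, a difference is stored as its $k_j$ low bits, followed by its quotient by $2^{k_j}$ in unary and a stop bit.
\end{enumerate}
A plan says where elements are inserted but not which element goes where. This is why it is smaller than the cells it describes.

\begin{lemma}\label{lem:size}
The header of plan $j$ together with any $u$ of its differences takes at most $0.81u+m_j/1000$ words. Plans $j,\ldots,h-1$ together take at most $0.82m_j$ words.
\end{lemma}
\begin{proof}
The differences sum to at most $n/2^j$, so the quotients sum to at most $m_j$. Since $32^j\le n$ and $m_0\ge n/\log n$,
\[
k_j+1\le\log(n/m_0)+4j+2\le\log\log n+0.8\log n+2\le0.81w .
\]
The size is thus at most $0.81u+m_j/w+O(1)$ words. This gives the first claim, as $n$ and $m^*$ are large and $m_j>m^*$. Plan $j$ has fewer than $m_j-m_{j+1}$ differences, and the second claim follows by summation.
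\end{proof}

Plan $j$ is computed by sorting $Z_j$ by rank and subtracting from each rank the number of earlier elements of $Z_{j+1}$. For the starting rank $r$ of each segment we also compute the number $\kappa(r)$ of elements of $Z_0$ with rank below $r$. This is done by sorting and merging, and the results are stored in the order of emission.

Since the sets shrink geometrically, this step is lean. It uses $O(m_0)$ words, with a constant independent of $\varepsilon$. We fix $\varepsilon$ so that these fit in the output array and $2m_0<n$.

\subsection{Write all other positions}\label{sec:write}

We move the plans to the right end of the output array, with plan $0$ leftmost. By Lemma~\ref{lem:size}, at least $0.18m_0$ of the last $m_0$ cells remain free. They hold the $O(n^{2/5})$ stored values of $\kappa$ and the $W\le0.1m_0$ words of the generator.

We run the generator again. Being deterministic, it produces the same segments. When it emits $(r,i)$ with $i\notin Z_0$, we write $i$ to cell $r-\kappa(r)$. Membership in $Z_0$ can be read off $i$, so we can maintain $\kappa(r)$ along a segment in either direction. The writing head needs one jump per segment. Hence this step is lean, and it leaves $L_0$ in the first $n-m_0$ cells.

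\subsection{Insert the withheld positions}\label{sec:insert}

From now on the output array holds a list of positions in suffix order, interrupted by one contiguous \emph{gap}. The gap has one cell for each missing position. The unread part of the plans lies at its right end, and the rest of it is free.

Phase $j$ turns $L_j$ into $L_{j+1}$. It keeps the header of plan $j$ in registers and inserts the elements of $Z_j\setminus Z_{j+1}$ in increasing order of rank. When $u$ of them remain, the gap has $u+m_{j+1}$ cells. By Lemma~\ref{lem:size}, the number of free cells is then at least
\[
(u+m_{j+1})-(0.81u+m_j/1000)-0.82m_{j+1}\ \ge\ m_j/250 .
\]
We work in \emph{batches} of $\beta=\lfloor\delta m_j\rfloor$ elements, the last of which may be smaller. The constant $\delta>0$ is chosen so that the $O(\beta)$ words used below fit in $m_j/250$ cells, and we take $m^*\ge1/\delta$. A phase thus has $O(1)$ batches.

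For $i\in Z_0$, let $a(i)$ be the current address of the list entry $i+1$. The values $a(i)$ are ordered as the values $\rho(i+1)$. By Property~\ref{prop:ind}, the pairs $(T[i],a(i))$ are ordered as the values $\rho(i)$. So the triples $(i,T[i],a(i))$ allow us to compare elements of $Z_0$ in all three coordinates. During phase $j$, the address of a list entry differs from its rank by at most $m_j$. Hence $a(i)$ lies in
\[
A_j=[q_{\min}-m_j,\ q_{\max}+m_j]\cap[0,n)
\]
for every $i\in Z_j$. A batch consists of the following steps, in which scans of $A_j$ skip the gap.

\topic{Step 1. Locate the boundaries} Scan $A_j$ to find $a(i)$ for the extreme elements of $Z_j$ and $Z_{j+1}$, and for the element $z$ inserted last in this phase, if there is one. Read their characters with $O(1)$ jumps. By Observation~\ref{ob:box}, we can now decide from the triple of any $i\in Z_0$ whether it is \emph{eligible}, that is, in $Z_j\setminus Z_{j+1}$ and of larger rank than $z$.

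\topic{Step 2. Select the batch} Let $I_j=[\min Z_j,\max Z_j]$. Scan $A_j$ again and collect the pairs $(i,a(i))$ with $i$ even and $i\in I_j$, in chunks of $\beta$. Sort each chunk by $i$, attach the characters $T[i]$ by scanning $T$ over $I_j$, and discard the elements that are not eligible. Sort the others by $(T[i],a(i))$ together with those retained from earlier chunks, and retain the $\beta$ smallest. At the end we hold the next $\beta'\le\beta$ elements to be inserted, in order.

\topic{Step 3. Merge} Decode their indices $y_1<\cdots<y_{\beta'}$ from the plan. Arrange the contents of the gap so that its first $\beta'$ cells are free. Move the gap, with its contents, until exactly $y_{\beta'}+1-\beta'$ list entries lie to its left. This is an exchange of two adjacent subarrays and is done by three reversals. Then fill the cells $y_{\beta'},y_{\beta'}-1,\ldots,y_1$ from right to left, taking a batch element at each decoded index and the next list entry elsewhere. The gap loses its first $\beta'$ cells.

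\medskip
After phase $h-1$ we insert the $O(1)$ elements of $Z_h$ from the registers, with $O(n)$ steps each.

\begin{lemma}\label{lem:insert}
The insertion procedure is lean and leaves $\SA$ in the output array.
\end{lemma}
\begin{proof}
Every eligible element has its successor in $A_j$ and lies in $I_j$, so Step 2 finds the correct batch. Elements are inserted in increasing order of rank. Hence all elements of $L_{j+1}$ up to the last one of the batch are already in the list or belong to the batch, and Step 3 puts each at its index in $L_{j+1}$. This proves correctness.

We bound the cost of a batch in phase $j$. The scans of $A_j$ cost $O(n/2^j)$. Since $|I_j|=O(m_0/8^j)$, there are $O(|I_j|/\beta)=O(4^j)$ chunks. Each costs $O(|I_j|+\lambda m_j)$, so all chunks together cost
\[
O\!\left(4^j\left(\frac{m_0}{8^j}+\frac{\lambda m_0}{32^j}\right)\right)=O(n/2^j).
\]
All indices in plan $j$ lie in the interval $[\min\rho(Z_j)-m_j,\ \max\rho(Z_j)]$. These intervals are nested and have length $O(n/2^j)$. So Step 3 costs $O(n/2^j)$ too, including the move of the gap from where the previous batch left it. Summing over the phases gives $O(n)$.

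Phase $j$ makes $O(4^j)$ jumps and sorts. Since $32^h\le m_0$, their total is $O(4^h)=O(n^{2/5})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:obl}]
The three steps form a lean program that only reads $T$ and takes all scratch space from the output array. We execute it by Lemma~\ref{lem:lean}. Part (a) with $d=\lfloor\log(M/(cB))\rfloor=\Theta(\log(M/B))$ gives the first claim of Theorem~\ref{thm:main}, and with $d=\lfloor\frac12\log n\rfloor$ it gives the second. Part (b) gives the first claim of Theorem~\ref{thm:obl}. Part (a) with $d=1$ does not depend on $M$ or $B$, and gives the second.
\end{proof}

\section{Computing the Related Structures}\label{sec:more}

This section proves Theorem~\ref{thm:more}. We count only I/Os, and write $D=\frac nB\lceil\log_{M/B}\sigma\rceil$. All our sorts are radix sorts as in Lemma~\ref{lem:lean}(a), with $d=\Theta(\log(M/B))$. We also use the result of~\cite{FFM00} that the suffix array and LCP array of a string of $N$ integers can be computed in $O(\sort(N))$ I/Os and $O(N)$ words.

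\subsection{Compute the BWT, the LCP array and the suffix tree}

The BWT lists the characters $T[\SA[r]-1]$, and the LCP array lists the values $\lcp(\SA[r-1],\SA[r])$. If $\tau<3$, then $\sort(n)=O(D)$ and $n$ words are $O(n\log\sigma)$ bits, so \cite{FFM00} and two more sorts suffice. Otherwise we extend the generator of Section~\ref{sec:small}, whose space is $O(n\log\sigma)$ bits.

\topic{The BWT} For a nonperiodic $i$, the character $T[i-1]$ is in the record of $s=\nxt(i)$. For a periodic $i$ with $K$-mer $U$, it is $T[s^-]$ if $i-1=s^-$, and $U[p-1]$ otherwise.

\topic{The LCP array} We first store in each record of $P_0$ the lcp of its sample with the preceding one. The LCP array of the sequence of keys locates the first pair of differing keys after the two samples, and $O(1)$ sorts fetch these keys with their positions. The desired value is the distance to these positions plus the lcp of the suffixes there. The latter is the lcp of their $3\tau$-mers if those differ. Otherwise it is one more than the smaller of the two lengths $\ell$ encoded in the keys.

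The lists $P_j$ and the groups all arise from $P_0$ by deletions and counting passes. Records that agree on all digits processed so far are contiguous and in the order of their samples. We maintain the invariant that each of these records, except the first, stores the lcp of its sample with the preceding one. In a sorted list, the lcp of two elements is the minimum of the adjacent lcp values between them. So a deletion passes a minimum on to the next record, and a counting pass keeps one running minimum per digit value in cache. Neither changes the I/O bound.

Now let $i$ and $i'$ be adjacent in $\SA$. If their $K$-mers differ, $\lcp(i,i')$ is obtained from the table of nonempty buckets. If they share a periodic bucket but differ in $\ell$ or in type, it is given by Lemma~\ref{lem:order}. In the remaining case they have the same distance to their next samples, and their records are adjacent, in one list $P_j$ or in one group during one sweep. Then $\lcp(i,i')$ is this distance plus the stored value.

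\topic{The suffix tree} The standard scan of the suffix array and LCP array with a stack writes the nodes of the suffix tree in postorder~\cite{FFM00}. It takes $O(n/B)$ I/Os.

\subsection{Compute the LZ77 factorization}

Let $f(0)=0$ and $f(i)=i+\max_{j<i}\lcp(i,j)$ for $i>0$. The phrase starting at $i$ is followed by one starting at $\max\{i+1,f(i)\}$, and a maximizing $j$ is its \emph{source}. There are $O(n/\lambda)$ phrases~\cite{LZ76}. Two scans of the suffix array and LCP array with a stack, one in each direction, give $f(i)$ and a source for every $i$, in rank order~\cite{CI08}. It remains to bring $f$ into text order without a full sort of $n$ records.

The function $f$ is nondecreasing and less than $n$. So the differences $\Delta(i)=f(i+1)-f(i)$, with $\Delta(n-1)=0$, take $O(n)$ bits in total in a self-delimiting code of logarithmic length. By Property~\ref{prop:ind}, stably sorting an array in rank order by the BWT characters moves the item of position $i+1$ to index $\rho(i)$. One character sort and a scan therefore give the coded values $\Delta(i)$ in rank order.

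We read them out with many simultaneous backward walks, as in~\cite{BCR13,Tis16}. Cut $[0,n)$ into intervals of length $\lambda$ and place a \emph{cursor} on the last position of each. We keep the cursor records in rank order, with a vector of $n$ bits that marks their ranks. Both are initialized by a scan of $\SA$. We then perform $\lambda$ rounds.
\begin{enumerate}[(1)]
\item Scan the cursors, the bit vector, the packed BWT and the coded differences. A cursor at $i$ learns $\rho(i)$ and $T[i-1]$, and appends the code of $\Delta(i)$ to a buffer in its record. If the buffer now has at least $w$ bits, or $i$ is the first position of its interval, write the buffer with $i$ to a file and empty it.
\item Remove the cursors that have finished their intervals, and clear their marks. Move each other cursor from $i$ to $i-1$. To restore rank order, stably sort the cursors by $T[i-1]$, and stably sort the $n$ packed pairs (BWT character, mark) by character.
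\end{enumerate}
Every array scanned or sorted in a round occupies $O(n/\lambda)$ words. So a round takes $O(D/\lambda)$ I/Os, apart from writing the file. The file receives $O(n/w+n/\lambda)=O(n/\lambda)$ records in all. One full sort of it gives $\Delta$ in text order, and a scan then finds the phrases.

To get the sources, we repeat the walks. Each cursor now carries $\lambda$ bits marking the phrase starts in its interval, and reports their ranks. We sort these $O(n/\lambda)$ reports by rank, attach the sources by a scan, and sort them back. The total is $O(D)$ I/Os, which completes the proof of Theorem~\ref{thm:more}.

\section{Conclusion}\label{sec:con}

Up to a constant factor, the suffixes of a read-only string can be sorted with as few I/Os as radix sort spends on its characters, and this needs no space beyond the output. For alphabets of size $(M/B)^{O(1)}$, optimal time, workspace and I/O cost are attained together.

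Our constants are large, and it remains to be seen how much of the method is useful in practice. Two theoretical questions also remain. Can the inverse suffix array of a binary string be computed in $O(n/B)$ I/Os? Can a cache-oblivious algorithm combine the I/O bound of Theorem~\ref{thm:obl} with linear time for all polynomial alphabets?

\end{document}
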